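\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lb}{\mathfrak{b}}

\begin{document}

\title[Complete LR-structures]{Complete LR-structures via Fitting's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An LR-structure on a Lie algebra is a product whose commutator is the Lie bracket,
whose left multiplications commute, and whose right multiplications commute.
Burde, Dekimpe and Vercammen proved that in finite dimension and characteristic zero
the existence of such a structure implies the existence of a {\em complete} one.
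We give a short proof, valid over every field. The complete structure is written down
in one formula, using the Fitting decomposition for the right multiplications.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about affine actions of Lie groups can be reformulated as questions
about products on a Lie algebra whose commutator is the given bracket. This note
concerns the following class of products, studied in \cite{BDD1, BDD, BDV} and,
under the name of bicommutative algebras, in \cite{DT}.

\begin{defi}
An {\it LR-algebra} is a vector space $A$ with a bilinear product such that any
three elements $x,y,z$ satisfy
\begin{align}
x\cdot (y\cdot z)& = y\cdot (x\cdot z), \label{left}\\
(x\cdot y)\cdot z& =(x\cdot z)\cdot y. \label{right}
\end{align}
Such a product on a Lie algebra $\Lg$ is an {\it LR-structure} if
$x\cdot y-y\cdot x=[x,y]$ for all $x,y\in\Lg$. It is {\it complete} if every right
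multiplication $R(x)\colon y\mapsto y\cdot x$ is nilpotent.
\end{defi}

This is the convention of \cite{BDV}. In \cite{BDD} completeness refers to the left
multiplications instead, and replacing $x\cdot y$ by $-y\cdot x$ converts one
convention into the other.

Complete structures are the ones that matter in geometry. Let $N$ be a connected,
simply connected nilpotent Lie group of dimension $n$. By \cite[Theorem 5.1]{BDD1},
$\R^n$ acts simply transitively on $N$ through $\Aff(N)=N\rtimes\Aut(N)$ exactly when
the Lie algebra of $N$ has a complete LR-structure. One would therefore like to know
whether completeness is a real restriction on the Lie algebra. For left symmetric
structures on complex nilpotent Lie algebras, Mizuhara \cite{MIZ} showed that it is
not. Burde, Dekimpe and Vercammen obtained the same answer for LR-structures, with no
nilpotency assumption.

\begin{thm}\cite[Theorem 4.2]{BDV}\label{known}
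In characteristic zero, every finite-dimensional Lie algebra with an LR-structure has
a complete LR-structure.
\end{thm}

Their proof, which is the only earlier one known to us, has two stages. A nilpotent
Lie algebra is first decomposed, over the algebraic closure, into weight spaces for
the {\it left} multiplications. The spaces of nonzero weight are shown to be
commutative by constructing idempotents, and the product is modified. A trace argument
and Engel's theorem then give completeness, and the result is descended to the ground
field. In the second stage, a vanishing theorem for Lie algebra cohomology splits an
arbitrary $\Lg$ with an LR-structure over the intersection $\Lg^{\infty}$ of its lower
central series, and the complete structure on $\Lg/\Lg^{\infty}$ is lifted to $\Lg$.

\medskip

Our aim is to prove theorem \ref{known} in a single step. We decompose
$\Lg=A_0\oplus A_1$ into the Fitting components for the {\it right} multiplications
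and verify directly that
\[
x\circ y=x_0\cdot y_0-y_1\cdot x_0
\]
is a complete LR-structure. The only outside fact needed is Fitting's lemma for one
linear operator, and the characteristic plays no role.

Several ingredients come from earlier work. The idea of keeping the product on a
Fitting null component and discarding it on the complement is that of the nilpotent
case in \cite{BDV}. Our formula has the shape of the product on a semidirect product
in \cite[Corollary 5.2]{BDD}. Lemma \ref{square} is known from \cite{DT} and
\cite{BDD}. Fitting's lemma was applied to a right multiplication of a bicommutative
algebra by Towers \cite[Section 3]{TOW}, for the purposes of Frattini theory. What we
add is the observation that, for every finite-dimensional LR-algebra, the
decomposition for the right multiplications already has all the properties that the
construction requires.

\medskip

From now on all algebras have finite dimension over an arbitrary field. For subspaces
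$U,V$ of an algebra, $U\cdot V$ is the span of the products $u\cdot v$ with $u\in U$
and $v\in V$.

\section{LR-algebras}

We begin with the known fact that products commute, see \cite[Theorem 1]{DT} and the
proof of \cite[Proposition 2.1]{BDD}. The computation is recalled for the reader's
convenience.

\begin{lem}\label{square}
In an LR-algebra $A$, any two elements of $A\cdot A$ commute.
\end{lem}

\begin{proof}
For $x,y,u,v\in A$, the identities \eqref{left} and \eqref{right} give
\begin{align*}
(x\cdot y)\cdot(u\cdot v) & =(x\cdot(u\cdot v))\cdot y=(u\cdot(x\cdot v))\cdot y
 =(u\cdot y)\cdot(x\cdot v)\\
& =x\cdot((u\cdot y)\cdot v)=x\cdot((u\cdot v)\cdot y)=(u\cdot v)\cdot(x\cdot y).
\qedhere
\end{align*}
\end{proof}

Fitting's lemma states that an endomorphism $T$ of a vector space $V$ of dimension at
most $d$ satisfies $V=\ker(T^d)\oplus T^d(V)$, and that $T$ is bijective on $T^d(V)$.
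By \eqref{right} the right multiplications of an LR-algebra commute, so they can be
treated simultaneously. This standard argument (compare \cite[Chapter II]{JAC}) gives
parts (a) and (b) of the next lemma. Part (c) is the key point.

\begin{lem}\label{split}
Every LR-algebra is a vector space direct sum $A=A_0\oplus A_1$ of two right ideals
with the following properties.
\begin{itemize}
\item[(a)] $A_1\cdot A=A_1$.
\item[(b)] Every $R(x)$, $x\in A$, is nilpotent on $A_0$.
\item[(c)] $A_0\cdot A_1=0$ and $A_1\cdot(A_0\cdot A_0)=0$, and $A_1$ is commutative.
\end{itemize}
\end{lem}

\begin{proof}
Among the decompositions $A=A_0\oplus A_1$ into right ideals which satisfy (a), such as
$A\oplus 0$, choose one with $\dim A_1$ maximal. Let $x\in A$ and $d=\dim A$.
Fitting's lemma for $R(x)$ on $A_0$ gives $A_0=K\oplus J$, where
$K=A_0\cap\ker R(x)^d$ and $J=R(x)^d(A_0)=J\cdot x$. Both $K$ and $J$ are right ideals,
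because the right multiplications commute. Hence $A=K\oplus(J\oplus A_1)$ is again a
decomposition satisfying (a). By maximality $J=0$, which is (b).

From (a) and \eqref{left} we get
\[
A_0\cdot A_1=A_0\cdot(A_1\cdot A)=A_1\cdot(A_0\cdot A)\subseteq A_1.
\]
Since also $A_0\cdot A_1\subseteq A_0$, this product is zero. Using \eqref{left} once
more,
\[
A_1\cdot(A_0\cdot A_0)=A_0\cdot(A_1\cdot A_0)\subseteq A_0\cdot A_1=0.
\]
Finally $A_1\subseteq A\cdot A$ by (a), so $A_1$ is commutative by lemma \ref{square}.
\end{proof}

\section{Complete LR-structures}

We can now prove theorem \ref{known}, in an explicit form and over any field.

\begin{thm}\label{main}
Let $(A,\cdot)$ be an LR-structure on a Lie algebra $\Lg$. Decompose
$A=A_0\oplus A_1$ as in lemma \ref{split}, and write $x=x_0+x_1$ accordingly. Then
\begin{align}\label{new}
x\circ y=x_0\cdot y_0-y_1\cdot x_0
\end{align}
is a complete LR-structure on $\Lg$.
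\end{thm}

\begin{proof}
By lemma \ref{split}(c) we have $x_0\cdot y_1=y_0\cdot x_1=0$ and
$x_1\cdot y_1=y_1\cdot x_1$. Therefore
\[
[x,y]=x_0\cdot y_0-y_0\cdot x_0+x_1\cdot y_0-y_1\cdot x_0=x\circ y-y\circ x.
\]
As $A_0$ and $A_1$ are right ideals, the components of $x\circ y$ are
$(x\circ y)_0=x_0\cdot y_0$ and $(x\circ y)_1=-y_1\cdot x_0$. It follows that
\begin{align}
x\circ(y\circ z) & =x_0\cdot(y_0\cdot z_0)+(z_1\cdot y_0)\cdot x_0, \label{newleft}\\
(x\circ y)\circ z & =(x_0\cdot y_0)\cdot z_0-z_1\cdot(x_0\cdot y_0)
 =(x_0\cdot y_0)\cdot z_0, \label{newright}
\end{align}
where the last equality is lemma \ref{split}(c) again. By \eqref{left} and
\eqref{right}, the expression \eqref{newleft} is symmetric in $x$ and $y$, and
\eqref{newright} is symmetric in $y$ and $z$. So $\circ$ is an LR-structure on $\Lg$.

Let $r(y)$ denote the operator $x\mapsto x\circ y$. Taking $z=y$ in \eqref{newright}
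gives $r(y)^2x=R(y_0)^2x_0\in A_0$, and hence $r(y)^{2m}x=R(y_0)^{2m}x_0$ for all
$m\ge 1$. By lemma \ref{split}(b) the operator $r(y)$ is nilpotent.
\end{proof}

\begin{rem}
Formula \eqref{new} can also be written as $x\circ y=x_0\cdot y_0+[x_0,y_1]$. The
product constructed for nilpotent $\Lg$ in \cite[Proposition 3.2]{BDV} has the same
form, but there $A_0$ and $A_1$ are the Fitting components for the left
multiplications. With that choice the nilpotency of $\Lg$ is needed to show that the
new right multiplications are nilpotent. With ours, this is built into the definition
of $A_0$, and no reduction to the nilpotent case is necessary.
\end{rem}

\begin{rem}
As an illustration, take the Heisenberg Lie algebra with $[e_1,e_2]=e_3$ and the
incomplete LR-structure from \cite[Section 3]{BDD} whose nonzero products are
\[
e_2\cdot e_1=-e_3,\qquad e_2\cdot e_2=e_2,\qquad e_2\cdot e_3=e_3\cdot e_2=e_3.
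\]
Here $A_0=\langle e_1\rangle$ and $A_1=\langle e_2,e_3\rangle$. The complete structure
\eqref{new} has $e_1\circ e_2=e_3$, and all other products of basis vectors are zero.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BDD1} D. Burde, K. Dekimpe, S. Deschamps:
{\it Affine actions on nilpotent Lie groups}.
Forum Math. {\bf 21} (2009), 921--934. arXiv:0711.4959.

\bibitem{BDD} D. Burde, K. Dekimpe, S. Deschamps:
{\it LR-algebras}.
Contemp. Math. {\bf 491} (2009), 125--140. arXiv:0801.1280.

\bibitem{BDV} D. Burde, K. Dekimpe, K. Vercammen:
{\it Complete LR-structures on solvable Lie algebras}.
J. Group Theory {\bf 13} (2010), 703--719. Numbering as in arXiv:0906.1151.

\bibitem{DT} A. S. Dzhumadil'daev, K. M. Tulenbaev:
{\it Bicommutative algebras}.
Russian Math. Surveys {\bf 58} (2003), 1196--1197.

\bibitem{JAC} N. Jacobson:
{\it Lie algebras}.
Interscience, New York, 1962.

\bibitem{MIZ} A. Mizuhara:
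{\it On a complete left symmetric algebra over a nilpotent Lie algebra}.
Tensor (N.S.) {\bf 40} (1983), 144--148.

\bibitem{TOW} D. A. Towers:
{\it Nilpotency, solvability and Frattini theory for bicommutative, assosymmetric and
Novikov algebras}.
arXiv:2312.13113.

\end{thebibliography}

\end{document}
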